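\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prp}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\Rc}{R^{\mathrm{cost}}}
\newcommand{\Rb}{R^{\mathrm{bud}}}

\title{Bandits with few switches}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the adversarial multi-armed bandit problem when changes of arm are
charged or limited in number. Its minimax regret has been known up to
logarithmic factors. We determine it up to a universal constant, for every
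switching cost and every switching budget. With $k$ arms, $T$ rounds and unit
cost, the answer is $k^{1/3}T^{2/3}/\log^{2/3}(eT/k)$. In particular, regret
$o(T^{2/3})$ is achievable for fixed $k$, and the usual method of playing in
batches is suboptimal. Both bounds come from splitting the losses into a factor
shared by the arms and an arm-specific part.
\end{abstract}

\section{Introduction}

Suppose that several options are compared over a long period, that only one can
be in use at a time, and that changing options is expensive. The comparison is
hard because the outcomes of all options may drift together, so that a new level
seen after a change may be due to the new option or to the drift. Experiments
that alternate between treatments meet this difficulty, as do systems that learn
online and pay to be reconfigured. The standard worst-case model is the
adversarial bandit with limited switching. Since the work of Dekel, Ding, Koren
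and Peres \cite{DDKP}, the upper and lower bounds on its regret have differed by
a logarithmic factor. We close this gap and find that neither bound was sharp.

\subsection{Setting and notation}

There are $k\ge2$ arms and $T\ge k$ rounds. Before play begins, an adversary
fixes a table of losses $\ell_t(i)\in[0,1]$. In round $t$ the player chooses an
arm $A_t$, possibly at random, and observes only $\ell_t(A_t)$. The
\emph{regret} and the \emph{number of switches} are
\[
R=\sum_{t=1}^T\ell_t(A_t)-\min_{1\le i\le k}\sum_{t=1}^T\ell_t(i),
\qquad
M=\sum_{t=2}^T\ind{A_t\ne A_{t-1}}.
\]
Switching can be restricted in two ways.
\begin{itemize}
\item \emph{Switching costs.} Each switch costs $\lambda\ge0$. The minimax
regret is
\[
\Rc(\lambda)=\inf_{\text{strategies}}\ \sup_{\ell}\ \E[R+\lambda M].
\]
\item \emph{Switching budgets.} The strategy must always satisfy $M\le S$. The
minimax regret is
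\[
\Rb(S)=\inf_{\text{strategies with }M\le S}\ \sup_{\ell}\ \E R.
\]
\end{itemize}
We write $a\lesssim b$ if $a\le Cb$ for a universal constant $C$, and $a\asymp b$
if also $b\lesssim a$. For real $S\in[k,T]$, put
\[
m(S)=\min\Bigl\{\frac TS,\frac Sk\Bigr\},
\qquad
\Psi(S)=\frac{T\sqrt{k/S}}{\log(e\,m(S))}.
\]

\subsection{Relation to previous work}

When switching is free, the minimax regret is of order $\sqrt{kT}$. The lower
bound is due to Auer et al.\ \cite{ACFS} and the upper bound to Audibert and
Bubeck \cite{AB}. Holding each arm for a batch of rounds, as in Arora, Dekel and
Tewari \cite{ADT}, then gives $\Rb(S)\lesssim T\sqrt{k/S}$ and
$\Rc(1)\lesssim k^{1/3}T^{2/3}$; see \cite{RSC} for general costs. We know of no
earlier improvement on these upper bounds.

Cesa-Bianchi, Dekel and Shamir \cite{CDS} proved a lower bound of order
$T^{2/3}$, with no logarithm, for losses that follow an unbounded random walk.
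For bounded losses, Dekel et al.\ \cite{DDKP} introduced a multiscale random walk
and obtained
\[
\Rc(1)\gtrsim\frac{k^{1/3}T^{2/3}}{\log T}.
\]
Altschuler and Talwar \cite{AT} showed that $\Rb(S)$ equals $T\sqrt{k/S}$ up to
logarithmic factors. It has remained open whether the logarithms in these lower
bounds can be removed.

Our lower bound has a parallel in the work of Arias-Castro, Bubeck and Lugosi \cite{ABL} on
a different question, that of testing whether a Gaussian vector contains a set of
correlated coordinates. That work rests on the following representation.

\begin{lem}[\cite{Berman}]\label{lem:factor}
A vector of jointly Gaussian standard variables with common correlation
$\rho\in[0,1]$ has the same law as $(\sqrt\rho\,U+\sqrt{1-\rho}\,V_i)_i$, where
$U$ and the $V_i$ are independent standard normal variables.
\end{lem}

In \cite{ABL} the factor $U$ is handed to the statistician. The coordinates then
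become independent, and the problem becomes one of detecting a shift in their
means. We apply a similar reduction to losses that share a factor across arms and, at
many scales, across time. The dyadic structure and the counting of switches level
by level are taken from \cite{DDKP}, and our lower bound is a refinement of
theirs. We use an elementary identity that also underlies the squared-sum tests of \cite{ABL}: a
squared sum exceeds its diagonal terms by a sum of correlations.

Two further ideas enter the upper bound. We compare two arms through a discrete
Hilbert transform, in the way that Luk\'acs \cite{Lukacs} recovers the jump of a
function from its conjugate Fourier series. We also use the fact that a bounded
sequence cannot fluctuate at all scales at once. Forms of this fact underlie the
prediction results of Drucker \cite{Drucker} and of Qiao and Valiant \cite{QV},
and the hidden bandit algorithm of Feige, Koren and Tennenholtz \cite{FKT}.

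\subsection{Contribution and content of the paper}

Our main result gives the order of both minimax regrets.

\begin{theorem}\label{thm:main}
Let $2\le k\le T$.
\begin{enumerate}
\item[(i)] If $k\le S\le T$, then $\Rb(S)\asymp\Psi(S)$.
\item[(ii)] If $\sqrt{k/T}\le\lambda\le T/k$, then
\begin{equation}\label{eq:costrate}
\Rc(\lambda)\asymp
\frac{(\lambda k)^{1/3}\,T^{2/3}}
{\log^{2/3}\bigl(e\min\{\lambda^2T/k,\ T/(\lambda k)\}\bigr)}.
\end{equation}
In particular, $\Rc(1)\asymp k^{1/3}T^{2/3}/\log^{2/3}(eT/k)$.
\end{enumerate}
\end{theorem}

The remaining ranges follow by monotonicity. The regret is of order $T$ if $S<k$
or $\lambda>T/k$, and of order $\sqrt{kT}$ if $S>T$ or $\lambda<\sqrt{k/T}$.

Section~\ref{sec:lower} proves the lower bounds. Section~\ref{sec:upper}, which
contains the main new argument, constructs a strategy that attains them. The
strategy cancels the factor shared by two arms at the price of one switch. The
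variance that remains is large only if the difference between the arms is
positively correlated over time, and the player can profit from such correlation.
The profit pays for the variance. As a further consequence, we find the order of
the policy regret against adversaries with bounded memory. We have not tried to
optimize constants, and those in the upper bound are large.

\section{Lower bounds}\label{sec:lower}

We begin with an informal calculation that explains the rate. We then prove one
inequality from which both lower bounds follow.

\subsection{Why many factors are needed}

Suppose that one arm is better than the others by $\eps$, and that we try to hide
this behind a Gaussian factor shared by all arms. A factor that is constant in
time cancels when two arms are compared. A factor drawn afresh in each round
disappears by averaging. We therefore need factors at many time scales.

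With $L$ scales and bounded losses, each factor can have variance only about
$1/L$. A switch to or from the better arm is visible once at each scale, so it
carries information of order $L\cdot\eps^2L$. When $S$ switches are shared among
$k$ arms, the better arm stays hidden if $\eps^2L^2S/k$ is small. This suggests
regret $T\sqrt{k/S}/L$. The finest scales can be replaced by arm-specific noise,
as in Lemma~\ref{lem:factor}, provided that this noise changes too fast to be
worth chasing. This reduces $L$ to about $\log(e\,m(S))$.

\subsection{A general lower bound}

\begin{theorem}\label{thm:lower}
There is a universal constant $c_0>0$ such that, for all $0\le\lambda\le T$ and
all real $S\ge k$,
\[
\Rc(\lambda)\ge\min\Biggl\{\frac{\lambda S}{2},\
\frac{c_0\,T\sqrt{k/S}}{\log\bigl(e+T/(S\max\{1,\lambda\})\bigr)}\Biggr\}.
\]
\end{theorem}

\begin{proof}
Let $h=1+\lfloor\lambda/2\rfloor$ and $n=\lfloor T/h\rfloor$. Then $h\le T$ and
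$nh\ge T/2$. Cut the first $nh$ rounds into \emph{slots} $0,\dots,n-1$ of $h$
rounds each, and give all later rounds zero loss. Put
\[
L=1+\lceil\log_2(1+n/S)\rceil,\qquad \sigma=\frac1{20},\qquad
\eps=\frac{\sigma}{4L}\sqrt{\frac kS}.
\]
For $0\le j<L$, a \emph{block of level $j$} is a nonempty set of the form
$\{a2^j,\dots,(a+1)2^j-1\}\cap\{0,\dots,n-1\}$ with $a$ an integer. Blocks of
different levels are regarded as distinct. Each slot lies in $L$ blocks, and
there are at most $S+1$ blocks of the top level $L-1$.

Take independent standard normal variables $U_B$, one for each block, and
$V_s(j)$, one for each slot $s$ and arm $j$. For $i\in\{0,1,\dots,k\}$, define
\[
W_s=\frac1{\sqrt L}\sum_{B\ni s}U_B,
\qquad
X_s(j)=\frac12+\sigma\bigl(W_s+V_s(j)\bigr)-\eps\ind{j=i}.
\]
In every round of slot $s$, the loss of arm $j$ is $Y_s(j)=[X_s(j)]$, where
$[x]=\min\{1,\max\{0,x\}\}$. Fix a strategy, and write $\P_i$ and $\E_i$ for
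probability and expectation with this random table. Under $\P_0$ no arm is
favored. It suffices to prove the bound for $\max_i\E_i[R+\lambda M]$.

\smallskip
\emph{Step 1: the regret.} Let $I_s$ be the arm played in the first round of slot
$s$. The player loses $hY_s(I_s)$ in this slot if no switch occurs inside it, and
at least $hY_s(I_s)-(h-1)$ otherwise. Hence, for every arm $j$,
\[
R+(h-1)M\ge h\sum_s\bigl(Y_s(I_s)-Y_s(j)\bigr).
\]
The vector $V_s$ is independent of $(I_s,W_s)$ and has identically distributed
coordinates. Under $\P_0$, each term on the right therefore has mean zero, so
\begin{equation}\label{eq:null}
\E_0[R+(h-1)M]\ge0.
\end{equation}
Now let $i\ge1$. Put $g(w)=\P\{\sigma|w+V|\le1/4\}$, with $V$ standard normal.
Since $\eps\le1/4$, the difference
$[\frac12+\sigma(w+V)]-[\frac12+\sigma(w+V)-\eps]$ equals $\eps$ on the event
defining $g(w)$. It is always nonnegative. Chebyshev's inequality gives
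$\E_i[1-g(W_s)]\le32\sigma^2\le1/8$, and so
\[
\E_i\bigl[Y_s(I_s)-Y_s(i)\bigr]
\ge\eps\,\E_i\bigl[\ind{I_s\ne i}\,g(W_s)\bigr]
\ge\eps\Bigl(\P_i\{I_s\ne i\}-\frac18\Bigr).
\]
As $\lambda\ge h-1$, it follows that
\begin{equation}\label{eq:alt}
\E_i[R+\lambda M]\ge h\eps\sum_s\Bigl(\frac78-\P_i\{I_s=i\}\Bigr).
\end{equation}

If $\E_0M>S$, then \eqref{eq:null} and $h-1\le\lambda/2$ give
$\E_0[R+\lambda M]\ge\lambda S/2$, and we are done. From now on, assume that
$\E_0M\le S$.

\smallskip
\emph{Step 2: revealing the factors.} Let $s(B)$ be the first slot of a block
$B$, and let $B^+$ be the block one level higher that contains $B$. Set
\[
d_i(B)=\ind{I_{s(B)}=i}-\ind{I_{s(B^+)}=i},
\]
where the second term is omitted at the top level. These quantities telescope:
$\sum_{B\ni s}d_i(B)=\ind{I_s=i}$. Under $\P_i$, define
\[
\widetilde U_B=U_B-\frac{\eps\sqrt L}{\sigma}\,d_i(B),
\qquad
\widetilde V_s(j)=V_s(j)-\frac\eps\sigma\bigl(\ind{j=i}-\ind{I_s=i}\bigr).
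\]
Both corrections vanish when $i=0$. By telescoping,
\begin{equation}\label{eq:reveal}
X_s(j)=\frac12+\sigma\Bigl(\frac1{\sqrt L}\sum_{B\ni s}\widetilde U_B
+\widetilde V_s(j)\Bigr),
\end{equation}
and this formula does not involve $i$.

Consider the following transcript. It begins with the internal randomness of the
strategy. Once $I_s$ has been chosen, it lists $\widetilde U_B$ for all blocks
with $s(B)=s$. It lists $\widetilde V_s(j)$ when arm $j$ is first played in slot
$s$. By \eqref{eq:reveal}, the transcript determines all observations and actions
of the player, in the same way for every $i$.

Given the earlier entries, each new entry is normal with variance one. Its mean
is the correction displayed above, which is determined by $i$ and the earlier
entries. We have thus arrived at a problem of detecting shifted means. Because
the shifted coordinates are chosen adaptively, we use relative entropy in place
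of the second moment used in \cite{ABL}. If $K_i$ is the Kullback--Leibler
divergence of the law of the transcript under $\P_0$ from its law under $\P_i$,
the chain rule gives
\[
K_i=\frac{\eps^2}{2\sigma^2}\,
\E_0\Biggl[L\sum_Bd_i(B)^2
+\sum_{(s,j)}\bigl(\ind{j=i}-\ind{I_s=i}\bigr)^2\Biggr].
\]
The last sum runs over the pairs for which arm $j$ is played in slot $s$.

\smallskip
\emph{Step 3: counting.} Sum over $i=1,\dots,k$. A block of the top level has
$\sum_id_i(B)^2=1$. Any other block has
$\sum_id_i(B)^2=2\cdot\ind{I_{s(B)}\ne I_{s(B^+)}}$. This is nonzero only if $B$
is the second child of $B^+$ and a switch occurs between their first rounds,
which happens for at most $M$ blocks of each level. A pair $(s,j)$ contributes
$2$ if $j\ne I_s$ and $0$ otherwise, and at most $M$ pairs have $j\ne I_s$.
Therefore
\[
\frac1k\sum_{i=1}^kK_i
\le\frac{\eps^2}{2\sigma^2k}\,\E_0\bigl[L(S+1)+2L(L-1)M+2M\bigr]
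\le\frac{\eps^2}{2\sigma^2k}\cdot4L^2S=\frac18.
\]
By the inequalities of Pinsker and Jensen, for every slot $s$,
\[
\frac1k\sum_{i=1}^k\P_i\{I_s=i\}
\le\frac1k\sum_{i=1}^k\Bigl(\P_0\{I_s=i\}+\sqrt{K_i/2}\Bigr)
\le\frac1k+\frac14\le\frac34.
\]
Averaging \eqref{eq:alt} over $i$ now gives
\[
\max_i\E_i[R+\lambda M]\ge\frac{nh\eps}8\ge\frac{T\sqrt{k/S}}{1280\,L}.
\]
Finally, $n\le2T/\max\{1,\lambda\}$, so
$L\lesssim\log(e+T/(S\max\{1,\lambda\}))$.
\end{proof}

To apply the theorem we simplify its logarithm. Let $k\le S\le T$ and $m=m(S)$,
and suppose that $\lambda S\ge\gamma\Psi(S)$ for some $\gamma\in(0,1]$. Since
$\log(em)\le m\le S/k$, we have $T/(\lambda S)\le(S/k)^{3/2}/\gamma$. The ratio
$T/(S\max\{1,\lambda\})$ is also at most $T/S$, so it is at most
$m^{3/2}/\gamma$. Thus
\begin{equation}\label{eq:log}
\log\Bigl(e+\frac{T}{S\max\{1,\lambda\}}\Bigr)
\le\Bigl(\frac32+\log\frac1\gamma\Bigr)\log(em).
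\end{equation}

\subsubsection{Switching budgets}

\begin{cor}\label{cor:budget}
If $k\le S\le T$, then $\Rb(S)\gtrsim\Psi(S)$.
\end{cor}

\begin{proof}
Choose a universal $\gamma\in(0,1]$ with
$2\gamma\,(3+2\log(1/\gamma))\le c_0$. Put $\lambda=\gamma\Psi(S)/S$, which is at
most $T$. Theorem~\ref{thm:lower} with $4S$ in place of $S$, together with
\eqref{eq:log}, gives
\[
\Rc(\lambda)\ge\min\Bigl\{2\lambda S,\ \frac{c_0\Psi(S)}{3+2\log(1/\gamma)}\Bigr\}
=2\gamma\Psi(S).
\]
Hence $\Rb(S)\ge\Rc(\lambda)-\lambda S\ge\gamma\Psi(S)$.
\end{proof}

\subsubsection{Switching costs}

Let $\sqrt{k/T}\le\lambda\le T/k$. We look for a budget at which the regret and
the total switching cost balance. Put
\[
S_0=\bigl(T\sqrt k/\lambda\bigr)^{2/3}\in[k,T],\qquad
a=\log(e\,m(S_0)),\qquad S_\lambda=S_0/a^{2/3}.
\]
Since $1\le a\le m(S_0)\le S_0/k$, we have $S_\lambda\in[k,T]$. Also,
$m(S_\lambda)$ is within a factor $a^{2/3}$ of $m(S_0)$, so
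$a/3\le\log(e\,m(S_\lambda))\le5a/3$. Using $T\sqrt{k/S_0}=\lambda S_0$, we get
\begin{equation}\label{eq:balance}
\frac35\,\lambda S_\lambda\le\Psi(S_\lambda)\le3\lambda S_\lambda,
\qquad
\lambda S_\lambda=\frac{(\lambda k)^{1/3}T^{2/3}}{a^{2/3}}.
\end{equation}
As $T/S_0=(\lambda^2T/k)^{1/3}$ and $S_0/k=(T/(\lambda k))^{2/3}$, the quantity
$\lambda S_\lambda$ has the order of the right-hand side of \eqref{eq:costrate}.

\begin{cor}\label{cor:cost}
If $\sqrt{k/T}\le\lambda\le T/k$, then $\Rc(\lambda)\gtrsim\lambda S_\lambda$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:lower} with $S=S_\lambda$. Then use \eqref{eq:balance} and
\eqref{eq:log} with $\gamma=1/3$.
\end{proof}

\section{Some optimal strategies}\label{sec:upper}

We first record what playing in batches can achieve. We then show how to compare
two arms accurately across one switch, and build a strategy on this comparison.

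\subsection{Fixed batches}

Divide the rounds into $n=\lfloor S\rfloor$ consecutive batches, each of length
$\lfloor T/n\rfloor$ or $\lceil T/n\rceil$. Call a strategy \emph{batched} if it
holds one arm throughout each batch. The next statement is a standard consequence
of the fact that, without switching constraints, the minimax regret over $n\ge k$
rounds is of order $\sqrt{kn}$ \cite{ACFS,AB}.

\begin{prp}\label{prp:batch}
If $k\le S\le T$, the minimax regret among batched strategies is of order
$T\sqrt{k/S}$.
\end{prp}

\begin{proof}
For the upper bound, treat each batch as one round, whose loss is the batch total
divided by $\lceil T/n\rceil$. For the lower bound, take a table with $n$ rows.
Repeat its $b$th row in the first $\lfloor T/n\rfloor$ rounds of batch $b$, and
give any remaining round zero loss.
\end{proof}

By Corollary~\ref{cor:budget}, batching is optimal when $m(S)$ is bounded. We
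will see that it is not optimal when $m(S)\to\infty$.

\subsection{Comparing two arms across one switch}

Let $f,g:\Z_N\to[0,1]$ be the losses of two arms on a cycle of length $N$, with
averages $\bar f$ and $\bar g$. Let $\tau$ be uniform on $\Z_N$. Think of
observing $f$ before $\tau$ and $g$ after it. For an integer $H\ge1$ and
$1\le u\le H+1$, define
\[
\Lambda=\sum_{s=1}^H\frac1s,\qquad
Z_u(f,g)=\sum_{s=1}^{u-1}\frac{f(\tau-s)-g(\tau+s)}{s},\qquad
Z(f,g)=Z_{H+1}(f,g).
\]
Note that $|Z_u|\le\Lambda$. The statistic $Z_u$ is available before time
$\tau+u$. We measure how well it predicts the difference at that time by
\[
G(f,g)=\E\sum_{u=1}^H\frac1u\,Z_u(f,g)\,\bigl(f(\tau+u)-g(\tau+u)\bigr).
\]
The following lemma says that the second moment of $Z$ can be large only to the
extent that these predictions succeed.

\begin{lem}\label{lem:compare}
For all $f,g:\Z_N\to[0,1]$, we have $\E Z(f,g)=\Lambda(\bar f-\bar g)$ and
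\[
\E Z(f,g)^2\le2G(f,g)+2G(g,f)+40.
\]
\end{lem}

\begin{proof}
The formula for the mean is immediate. Split the pair $(f,g)$ into a common
factor and a difference,
\[
F=\frac{f+g-1}2,\qquad D=f-g,
\]
so that $|F|\le1/2$ and $|D|\le1$. With
$\delta_s=(D(\tau-s)+D(\tau+s))/2$, we have
\begin{equation}\label{eq:split}
Z(f,g)=\mathcal HF(\tau)+\sum_{s=1}^H\frac{\delta_s}s,
\qquad
\mathcal HF(x)=\sum_{s=1}^H\frac{F(x-s)-F(x+s)}s.
\end{equation}

We first bound the contribution of the common factor. The operator $\mathcal H$
is a convolution on $\Z_N$, and its Fourier multiplier at frequency $\omega$ has
modulus $2|\sum_{s=1}^H\sin(s\omega)/s|$. To bound this sum we may assume
$0<\omega\le\pi$. The terms with $s\le1/\omega$ contribute at most $1$ in absolute
value. Any sum of consecutive terms $\sin(s\omega)$ is bounded in absolute value
by $1/\sin(\omega/2)\le\pi/\omega$. By Abel summation, the terms with
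$s>1/\omega$ therefore contribute at most $\pi$. Parseval's identity gives
\begin{equation}\label{eq:hilbert}
\E\,\mathcal HF(\tau)^2\le4(1+\pi)^2\,\E F(\tau)^2\le18.
\end{equation}

Next consider the squared sum $Q=\E(\sum_{s=1}^H\delta_s/s)^2$. The function
$c(x)=\E[D(\tau)D(\tau+x)]$ is even, and hence
\[
\E[\delta_s\,D(\tau+u)]=\frac{c(u+s)+c(u-s)}2=\E[\delta_s\delta_u].
\]
Exchanging $f$ and $g$ changes the sign of $D$, and
$Z_u(f,g)-Z_u(g,f)=2\sum_{s<u}\delta_s/s$. It follows that
\[
G(f,g)+G(g,f)
=2\sum_{1\le s<u\le H}\frac{\E[\delta_s\delta_u]}{su}
=Q-\sum_{s=1}^H\frac{\E\delta_s^2}{s^2}\ge Q-2.
\]
By \eqref{eq:split} and \eqref{eq:hilbert}, $\E Z(f,g)^2\le36+2Q$, which
completes the proof.
\end{proof}

\begin{Remark}[A constant difference]
If $f-g$ is constant, then \eqref{eq:split} and \eqref{eq:hilbert} show that
$Z/\Lambda$ estimates it with mean squared error at most $18/\Lambda^2$, whatever
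the common factor is. This matches the information per switch found in
Section~\ref{sec:lower}. It is here that boundedness of the losses is used, and
this is why the lower bound of \cite{CDS} does not carry over to bounded losses.
\end{Remark}

\subsection{The compare-and-bet strategy}\label{sec:strategy}

The strategy keeps a distribution over the arms and updates it by mirror descent
with the square-root potential, as in \cite{AB,ABL2}. For $0<\alpha\le1/k$, let
$\Delta_\alpha$ be the set of probability vectors whose coordinates are all at
least $\alpha$. Put
\[
\mathcal D(x,y)=\sum_{i=1}^k\frac{\bigl(\sqrt{x(i)}-\sqrt{y(i)}\bigr)^2}{\sqrt{y(i)}}.
\]
Given $\eta>0$ and vectors $\widehat g_1,\widehat g_2,\ldots\in\mathbb R^k$, let
$q_1$ be uniform and set
\begin{equation}\label{eq:omd}
q_{b+1}=\mathop{\mathrm{argmin}}_{q\in\Delta_\alpha}
\bigl\{\eta\langle q,\widehat g_b\rangle+\mathcal D(q,q_b)\bigr\}.
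\end{equation}
We need the following standard bound, in a form that allows negative coordinates.
Its proof is in the Appendix.

\begin{lem}\label{lem:omd}
Suppose that $\eta\sqrt{q_b(i)}\,|\widehat g_b(i)|\le1/2$ for all $b$ and $i$.
Then, for every $v\in\Delta_\alpha$,
\[
\sum_{b=1}^n\langle q_b-v,\widehat g_b\rangle
\le\frac{2\sqrt k}\eta+\sum_{b=1}^n\Xi_b,
\qquad
\Xi_b=2\eta\sum_{i=1}^kq_b(i)^{3/2}\,\widehat g_b(i)^2.
\]
\end{lem}

Fix $S\in[k,T]$ and suppose that $m=m(S)$ is at least a universal constant $m_0$.
Choose
\[
n=\lfloor S/5\rfloor,\quad r=\frac nk,\quad H=\lfloor m^{1/20}\rfloor,\quad
N=H^2,\quad \eta=\frac\Lambda{\sqrt n},\quad \alpha=\frac{r^{-3/4}}k.
\]
We have $r\ge S/(10k)\ge m/10$, $N\le m^{1/10}$ and
$\frac1{20}\log m\le\Lambda\le1+\log H$. We may therefore take $m_0$ so large that
\begin{equation}\label{eq:param}
H\ge3,\qquad 2\Lambda^2\le H,\qquad
\frac{N\eta}{\sqrt\alpha}=N\Lambda\,r^{-1/8}\le\frac1{64}.
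\end{equation}
In particular, $r\ge1$ and $\alpha\le1/k$.

Let $h=\lceil T/(nN)\rceil$. Extend the table by rounds with zero loss to the
length $T'=nNh$; this does not change the regret. Since $nN\le Sm\le T$, we have
$T'\le2T$. Divide the rounds into $n$ \emph{epochs}, each consisting of $N$ slots
of $h$ rounds. The player holds one arm throughout each slot.

Consider epoch $b$, and write $q=q_b$. Label its slots $0,\dots,N-1$ and identify
these labels with $\Z_N$. Let $f_i(x)$ be the average loss of arm $i$ in slot $x$.
The player proceeds as follows.
\begin{enumerate}
\item \emph{Draw.} Independently, draw two arms $I$ and $J$ from $q$, a uniform
slot $\tau$, and a fair coin. The \emph{default schedule} plays $I$ in slots
$\tau-H,\dots,\tau-1$ (modulo $N$) and $J$ in all other slots.

\item \emph{Compare.} If the coin shows heads, follow the default schedule. At the
end of the epoch, set
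\[
\widehat g_b(i)=\frac{2Z(f_I,f_J)}{\Lambda\,q(I)}\,\ind{i=I}.
\]

\item \emph{Bet.} If the coin shows tails, set $\widehat g_b=0$ and draw a lag
$u\in\{1,\dots,H\}$ with probability $1/(u\Lambda)$. Follow the default schedule,
with one exception. If $H\le\tau\le N-1-H$, then in slot $\tau+u$ play $I$ instead
of $J$ with probability
\[
\frac12-\frac{16N\eta\beta}{\Lambda}\,Z_u(f_I,f_J),
\qquad\text{where }\ \beta=q(I)^{-1/2}+q(J)^{-1/2}.
\]

\item \emph{Update.} Compute $q_{b+1}$ by \eqref{eq:omd}.
\end{enumerate}

These steps are well defined. As $N>2H$, the default schedule reveals every value
that appears in $Z$. In Step 3, the condition on $\tau$ ensures that the slots
appearing in $Z_u$ are played before slot $\tau+u$. The stated probability lies in
$[0,1]$, because $|Z_u|\le\Lambda$ and
$16N\eta\beta\le32N\eta/\sqrt\alpha\le1/2$.

\begin{theorem}\label{thm:upper}
If $m(S)\ge m_0$, the compare-and-bet strategy makes at most $S$ switches, and
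$\E R\lesssim\Psi(S)$ for every table of losses.
\end{theorem}

\begin{proof}
The default schedule has at most two switches inside an epoch. A bet adds at most
two, and there is at most one between consecutive epochs. Hence $M\le5n\le S$.

Fix an epoch $b$, and let $\E_b$ denote expectation given the earlier epochs. Let
$\bar f_b\in[0,1]^k$ be the vector of average losses of the arms in this epoch,
and let $y_b$ be the average loss of the player. Write $G_{IJ}=G(f_I,f_J)$. We
will use repeatedly that $(I,J)$ and $(J,I)$ have the same law, and that
\[
\E_b\,q(I)^{-1/2}=\sum_i\sqrt{q(i)}\le\sqrt k.
\]

\emph{The estimate.} Heads has probability $1/2$. By the first part of
Lemma~\ref{lem:compare},
$\E_b\,\widehat g_b(i)=\bar f_b(i)-\langle q,\bar f_b\rangle$. Thus, for every
probability vector $v$,
\begin{equation}\label{eq:unbiased}
\E_b\langle q-v,\widehat g_b\rangle=\langle q-v,\bar f_b\rangle.
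\end{equation}
Moreover, $\eta\sqrt{q(i)}\,|\widehat g_b(i)|\le2\eta/\sqrt\alpha\le1/2$, so
Lemma~\ref{lem:omd} applies.

\emph{The variance.} By the second part of Lemma~\ref{lem:compare},
\begin{align}
\E_b\,\Xi_b
&=\frac{4\eta}{\Lambda^2}\,\E_b\bigl[q(I)^{-1/2}Z(f_I,f_J)^2\bigr]\notag\\
&\le\frac{4\eta}{\Lambda^2}\,
\E_b\bigl[q(I)^{-1/2}(2G_{IJ}+2G_{JI}+40)\bigr]
\le\frac{8\eta}{\Lambda^2}\,\E_b[\beta G_{IJ}]
+\frac{160\,\eta\sqrt k}{\Lambda^2}.\label{eq:variance}
\end{align}

\emph{The profit.} Under the default schedule, the arm in each slot has law $q$.
The expected average loss of that schedule is therefore
$\langle q,\bar f_b\rangle$. Let $E$ be the event $\{H\le\tau\le N-1-H\}$, and put
$D=f_I-f_J$. Playing $I$ instead of $J$ in slot $\tau+u$ changes the average loss
by $D(\tau+u)/N$. Averaging over the coin, the lag and the bet, we get
\[
\E_b\,y_b=\langle q,\bar f_b\rangle
+\frac1{2N}\,\E_b\Biggl[\mathbf 1_E\sum_{u=1}^H\frac1{u\Lambda}
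\Bigl(\frac12-\frac{16N\eta\beta}\Lambda Z_u(f_I,f_J)\Bigr)D(\tau+u)\Biggr].
\]
The term $1/2$ contributes nothing, because exchanging $I$ and $J$ changes the
sign of $D$. The sum $\sum_uZ_u(f_I,f_J)D(\tau+u)/u$ has mean $G_{IJ}$ over
$\tau$, and its absolute value is at most $\Lambda^2$. The event $E$ fails with
probability $2H/N=2/H$. By \eqref{eq:param}, inserting $\mathbf 1_E$ changes this
mean by at most $2\Lambda^2/H\le1$. Consequently,
\begin{equation}\label{eq:profit}
\E_b\,y_b\le\langle q,\bar f_b\rangle
-\frac{8\eta}{\Lambda^2}\,\E_b[\beta G_{IJ}]
+\frac{16\,\eta\sqrt k}{\Lambda^2}.
\end{equation}

\emph{Conclusion.} When \eqref{eq:variance} and \eqref{eq:profit} are added, the
terms containing $G_{IJ}$ cancel, leaving
\[
\E_b[y_b+\Xi_b]\le\langle q_b,\bar f_b\rangle+\frac{176\,\eta\sqrt k}{\Lambda^2}.
\]
Sum this over the epochs, and use \eqref{eq:unbiased} and Lemma~\ref{lem:omd}. For
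every fixed $v\in\Delta_\alpha$, we obtain
\[
\E\sum_{b=1}^n\bigl(y_b-\langle v,\bar f_b\rangle\bigr)
\le\frac{2\sqrt k}\eta+\frac{176\,n\eta\sqrt k}{\Lambda^2}
=\frac{178\,n}{\Lambda\sqrt r}.
\]
Let $i^*$ be a best arm, and take $v(i)=\alpha+(1-k\alpha)\ind{i=i^*}$. Then
$\langle v,\bar f_b\rangle\le\bar f_b(i^*)+r^{-3/4}$. Each epoch has $T'/n\le2T/n$
rounds, and $\Lambda\le r^{1/4}$ by \eqref{eq:param}. Hence
\[
\E R\le2T\Bigl(\frac{178}{\Lambda\sqrt r}+r^{-3/4}\Bigr)
\le\frac{358\,T}{\Lambda\sqrt r}.
\]
Since $r\ge S/(10k)$ and $\Lambda\gtrsim\log(em)$, the right-hand side is at most
a constant times $\Psi(S)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bounds are Corollaries~\ref{cor:budget} and~\ref{cor:cost}. The upper
bound in (i) follows from Proposition~\ref{prp:batch} if $m(S)<m_0$, and from
Theorem~\ref{thm:upper} otherwise. For (ii), part (i) and \eqref{eq:balance} give
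$\Rc(\lambda)\le\Rb(S_\lambda)+\lambda S_\lambda\lesssim\lambda S_\lambda$.
\end{proof}

Together with Proposition~\ref{prp:batch}, this can be summarized as follows.

\begin{quote}
\emph{When $\min\{T/S,S/k\}$ is large, the compare-and-bet strategy is optimal up
to a constant, and every batched strategy is worse by a factor of order at least
$\log\min\{T/S,S/k\}$.}
\end{quote}

\subsection{Adversaries with bounded memory}

An adversary with memory $\mu\ge1$ fixes in advance functions
$\ell_t(a_{t-\mu},\dots,a_t)\in[0,1]$, with fewer arguments when $t\le\mu$. The
player observes the loss it incurs. The \emph{policy regret} is its expected total
loss minus the total loss of the best constant sequence of arms. For fixed $\mu$,
the minimax policy regret was known to be $k^{1/3}T^{2/3}$ up to logarithmic
factors \cite{ADT,DDKP}.

\begin{cor}
The minimax policy regret against adversaries with memory $\mu\ge1$ is of order
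$k^{1/3}T^{2/3}/\log^{2/3}(eT/k)$, with constants depending only on $\mu$.
\end{cor}

\begin{proof}
The losses $\frac12(\ell_t(a_t)+\ind{a_t\ne a_{t-1}})$ have memory one. They give
the player the same information as the table $\ell$, and their policy regret is
$\frac12\E[R+M]$. The lower bound thus follows from Theorem~\ref{thm:main}(ii).

For the upper bound we may assume that $T/k$ exceeds a constant depending on
$\mu$, since otherwise the trivial bound $T$ suffices. Use the strategy of
Section~\ref{sec:strategy} with the budget $S=S_\lambda$ for $\lambda=1$. Then
$m\ge m_0$ and $h\ge m^{9/10}\ge\mu$. Run it on the table
$\ell'_t(i)=\ell_t(i,\dots,i)$, modified to be zero in the first $\mu$ rounds of
each epoch. Make one change: let the default schedule play $I$ also in slot
$\tau-H-1$. Since $N>2H+1$, the proof of Theorem~\ref{thm:upper} is unaffected.

Every slot whose value the strategy uses is now either the first of its epoch or
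preceded by a slot with the same arm. The required entries of $\ell'$ are
therefore known to the player. The loss actually incurred differs from
$\ell'_t(A_t)$ in at most $\mu(M+n)\le2\mu S$ rounds, and passing to $\ell'$ does
not increase the loss of any constant sequence. So the policy regret is at most a
constant times $\Psi(S)+\mu S$, and \eqref{eq:balance} gives the claim.
\end{proof}

\appendix
\section*{Appendix: Proof of Lemma~\ref{lem:omd}}

The function $\mathcal D$ is the Bregman divergence of
$\phi(x)=-2\sum_i\sqrt{x(i)}$. The first-order condition for \eqref{eq:omd} states
that, for every $v\in\Delta_\alpha$,
\begin{align*}
\eta\langle q_{b+1}-v,\widehat g_b\rangle
&\le\langle\nabla\phi(q_{b+1})-\nabla\phi(q_b),\,v-q_{b+1}\rangle\\
&=\mathcal D(v,q_b)-\mathcal D(v,q_{b+1})-\mathcal D(q_{b+1},q_b).
\end{align*}
Therefore
\[
\eta\langle q_b-v,\widehat g_b\rangle
\le\mathcal D(v,q_b)-\mathcal D(v,q_{b+1})
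+\bigl[\eta\langle q_b-q_{b+1},\widehat g_b\rangle-\mathcal D(q_{b+1},q_b)\bigr].
\]
We bound the bracket one coordinate at a time. Write $y=q_b(i)$,
$q_{b+1}(i)=y(1+z)^2$ with $z>-1$, and $w=\eta\sqrt y\,\widehat g_b(i)$. Since
$|w|\le1/2$, the contribution of coordinate $i$ is
\[
\sqrt y\,\bigl(-2wz-(1+w)z^2\bigr)
\le\frac{\sqrt y\,w^2}{1+w}
\le2\eta^2y^{3/2}\,\widehat g_b(i)^2.
\]
The bracket is thus at most $\eta\,\Xi_b$. It remains to sum over $b$, note that
$\mathcal D(v,q_1)=2\sqrt k-2\sum_i\sqrt{v(i)}\le2\sqrt k$, and divide by $\eta$.
\qed

\begin{thebibliography}{99}

\bibitem{AT} Altschuler, J. and Talwar, K. (2018). Online learning over a finite
action set with limited switching. In \emph{Conference on Learning Theory}.

\bibitem{ABL} Arias-Castro, E., Bubeck, S. and Lugosi, G. (2012). Detection of
correlations. \emph{Ann. Statist.} \textbf{40} 412--435.

\bibitem{ADT} Arora, R., Dekel, O. and Tewari, A. (2012). Online bandit learning
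against an adaptive adversary: from regret to policy regret. In
\emph{International Conference on Machine Learning}.

\bibitem{AB} Audibert, J.-Y. and Bubeck, S. (2009). Minimax policies for
adversarial and stochastic bandits. In \emph{Conference on Learning Theory}.

\bibitem{ABL2} Audibert, J.-Y., Bubeck, S. and Lugosi, G. (2014). Regret in online
combinatorial optimization. \emph{Math. Oper. Res.} \textbf{39} 31--45.

\bibitem{ACFS} Auer, P., Cesa-Bianchi, N., Freund, Y. and Schapire, R. E. (2002).
The nonstochastic multiarmed bandit problem. \emph{SIAM J. Comput.} \textbf{32}
48--77.

\bibitem{Berman} Berman, S. M. (1962). Equally correlated random variables.
\emph{Sankhy\=a Ser. A} \textbf{24} 155--156.

\bibitem{CDS} Cesa-Bianchi, N., Dekel, O. and Shamir, O. (2013). Online learning
with switching costs and other adaptive adversaries. In \emph{Advances in Neural
Information Processing Systems}.

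\bibitem{DDKP} Dekel, O., Ding, J., Koren, T. and Peres, Y. (2014). Bandits with
switching costs: $T^{2/3}$ regret. In \emph{ACM Symposium on Theory of Computing}
459--467.

\bibitem{Drucker} Drucker, A. (2013). High-confidence predictions under
adversarial uncertainty. \emph{ACM Trans. Comput. Theory} \textbf{5}(3).

\bibitem{FKT} Feige, U., Koren, T. and Tennenholtz, M. (2017). Chasing ghosts:
competing with stateful policies. \emph{SIAM J. Comput.} \textbf{46} 190--223.

\bibitem{Lukacs} Luk\'acs, F. (1920). \"Uber die Bestimmung des Sprunges einer
Funktion aus ihrer Fourierreihe. \emph{J. Reine Angew. Math.} \textbf{150}
107--112.

\bibitem{QV} Qiao, M. and Valiant, G. (2019). A theory of selective prediction. In
\emph{Conference on Learning Theory}.

\bibitem{RSC} Rouyer, C., Seldin, Y. and Cesa-Bianchi, N. (2021). An algorithm for
stochastic and adversarial bandits with switching costs. In \emph{International
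Conference on Machine Learning}.

\end{thebibliography}

\end{document}
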